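\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\basis}{basis}

\title{Finding Optimal LUT Mappings in Near-Linear Time,\\
and with Retiming in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster algorithms for covering a circuit by $K$-input lookup tables
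with minimum delay. For a combinational circuit with $n$ vertices and $m$ edges
the FlowMap algorithm of Cong and Ding takes time $O(Kmn)$. We obtain an
optimal mapping in time $O(K^6 n\log n)$. For sequential circuits, where
mapping is combined with retiming, the algorithm of Pan and Liu minimizes the
clock period in time $\widetilde O(K^3n^5)$. We do so in time
$O(K^6 n(n+R)\log(n+R))$, where $R$ is the number of flip-flops. Both
algorithms are randomized and use a new data structure that reports small
minimum cuts in a directed acyclic graph in time logarithmic in $n$ and
polynomial in the bound on the cut size. It also yields minimum cuts of size
at most $k$ for all pairs of vertices of an acyclic graph in time
$O(k^5mn\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph*{Problem Description.}
A \emph{$K$-input lookup table} (LUT) can compute any Boolean function of at
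most $K$ signals. It can therefore replace a gate $v$ of a circuit, together
with some of the logic feeding $v$, whenever at most $K$ earlier vertices
separate $v$ from the inputs. Such a set of vertices is a \emph{$K$-cut}
of~$v$. A \emph{mapping} is a network of LUTs, each given by a gate and one of
its $K$-cuts, that computes all outputs of the circuit. For a combinational
circuit one asks for a mapping of minimum depth. A sequential circuit may also
contain flip-flops and cycles. Here the flip-flops may be moved by
\emph{retiming}~\cite{LS91}, and one asks for the minimum clock period. These
two problems are the basis of delay optimization for field-programmable gate
arrays; see the survey~\cite{CCP06}.

\paragraph*{Our Results.}
We compute a mapping of minimum depth in time $O(K^6n\log n)$, compared with
$O(Kmn)$ for FlowMap~\cite{CD94}. Our bound also holds when the inputs have
arbitrary arrival times and the delay of a LUT is a nondecreasing function of
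its number of inputs. For a sequential circuit with $R$ flip-flops we compute a
mapping and a retiming of minimum clock period in time
$O(K^6n(n+R)\log(n+R))$, compared with $\widetilde O(K^3n^5)$
in~\cite{PL98}. As far as we know, the first algorithm is the first
subquadratic one whose dependence on $K$ is polynomial. The second appears to
be the first that is subcubic in the size $n+R$ of the circuit, even for
constant~$K$.

As a further application, we find in a directed acyclic graph (DAG) a minimum
$s$-$t$ cut for every pair $s,t$ whose connectivity is at most $k$, in total
time $O(k^5mn\log n)$. All our algorithms are exact and Monte Carlo: the output
is correct with high probability.

\paragraph*{Related Work.}
Cong and Ding~\cite{CD94} showed that minimum depth can be achieved in
polynomial time, by solving one flow problem per gate. Flow algorithms were
later given for LUTs of several sizes~\cite{CX98} and for wire-dependent
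delays~\cite{YW94}; we do not treat the latter model. A second line of work
lists all $K$-cuts~\cite{PLin98,CWD99}, of which a single gate can have
$n^{\Theta(K)}$. Retaining a few heuristically chosen cuts per gate takes linear
time but gives up the guarantee of optimality~\cite{MCCB07}.

Pan and Liu~\cite{PL98} gave the first polynomial algorithm for mapping with
retiming. The algorithm of Cong and Wu~\cite{CW98} is much faster in practice.
Its running time is $O(K^2qnP\log n)$, where $q$ is the number of labeling
rounds and $P$ is the size of a flow network, and they observe that $q$ and $P$
stay below $n$ on benchmarks.

For small cuts in DAGs, Cheung, Lau, and Leung~\cite{CLL13} used random network
coding to obtain all connectivity \emph{values} up to $k$ in time
$O(k^{\omega-1}mn)$, where $\omega$ is the matrix multiplication exponent.
Abboud et al.~\cite{AGI19} asked whether the \emph{cuts} can be reported as fast
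as the values, and reported them deterministically in time $2^{O(k^2)}mn$. For
DAGs our bound answers their question up to a factor $k^{O(1)}\log n$. Their
dynamic program lists the important cuts of Marx~\cite{Mar06}. It can be adapted
to map combinational circuits in linear time for constant $K$, although we have
not seen this application in print. That route is exponential in $K$, because
a gate can have exponentially many important cuts.

\paragraph*{Techniques.}
Among the minimum vertex cuts between the inputs and a set $S$ there is a
unique one that is farthest from $S$. We show that an optimal $K$-cut of a gate
can be found by computing at most $K+1$ such cuts. The main task is thus to
compute a farthest cut without visiting the possibly large region between the
cut and~$S$.

The vertices on and behind the cut form the span of $S$ in a matroid, a
connection that Kratsch and Wahlstr\"om~\cite{KW20} used for kernelization.
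With random vectors as in~\cite{CLL13} we can test quickly whether a given
vertex lies in this span, but the test does not name the vertices of the cut.
Our main contribution is a way to find them by binary search. We divide a
topological order into blocks of length $2^i$ and build, for each $i$, a sparse
graph in which every vertex has at most $k+1$ incoming edges, all from vertices
that precede its block. With these edges we can either skip a block or conclude
that it contains a vertex of the cut. The latter happens at most $k$ times for
each~$i$.

For sequential circuits we build the data structure once, on a finite
unrolling of the circuit. It does not depend on the labels of Pan and Liu, so
it serves all $O(n^2)$ label changes and all candidate clock periods.

\paragraph*{Outline.}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:cuts}
develops the data structure. Sections~\ref{sec:comb} and~\ref{sec:seq} apply it
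to combinational and to sequential circuits. All statements of these sections
are proved in Appendix~\ref{app:proofs}. Appendix~\ref{app:pairs} treats
all-pairs cuts, and Appendix~\ref{app:depth} removes the logarithmic factor when
only the value of the minimum depth is wanted.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a DAG with $n\ge2$ vertices and $m$ edges. We identify $V$ with
$\{0,\dots,n-1\}$ so that every edge leads to a larger vertex. The set of
in-neighbors of $v$ is $\In(v)$. A vertex without in-neighbors is an
\emph{input}, and every other vertex is a \emph{gate}. A path may consist of a
single vertex. An \emph{ancestor} of a vertex or set is a vertex with a path to
it, and an ancestor of $v$ other than $v$ is \emph{proper}. We assume
$1\le k,K\le n$. We work on a word RAM and add and compare delays in constant
time. ``With high probability'' means with probability at least $1-n^{-c}$ for
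any prescribed constant~$c$.

\paragraph*{Separation and Rank.}
A set $X\subseteq V$ \emph{separates} $v$ if every path from an input to $v$
contains a vertex of $X$. Let $\cl(X)$ be the set of vertices separated by $X$.
We say that $X$ separates $S$ if $S\subseteq\cl(X)$, and we let $\kappa(S)$ be
the minimum size of such a set $X$. By Menger's theorem $\kappa(S)$ is the
maximum number of vertex-disjoint paths from the inputs to $S$. This is the
rank function of a matroid on $V$~\cite{Per68,Mas72}, to which the words
\emph{independent} and \emph{basis} refer. We write
$\spn(S)=\{v:\kappa(S\cup\{v\})=\kappa(S)\}$. Three facts are immediate from the
definitions.
\begin{itemize}
\item[(F1)] If $v\in\cl(X)\setminus X$, then $v$ is a gate and
  $\In(v)\subseteq\cl(X)$.
\item[(F2)] If $X$ separates $v$, then so do the ancestors of $v$ in $X$.
\item[(F3)] A set that separates $X$ separates $\cl(X)$. Hence
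  $\cl(X)\subseteq\spn(X)$.
\end{itemize}

\paragraph*{Mappings.}
A \emph{combinational circuit} is a DAG with designated outputs. As
in~\cite{CD94}, every gate has at most $K$ in-neighbors. A \emph{cut} of a gate
$v$ is a set of proper ancestors of $v$ that separates $v$, and a
\emph{$K$-cut} is a cut of size at most $K$. A \emph{mapping} is a finite
network of LUTs. Each LUT belongs to a gate $v$ and a $K$-cut $Y$ of $v$, and it
reads each $y\in Y$ from the input $y$ or from a LUT of the gate $y$. Every
output gate must have a LUT. We report a mapping by listing its cuts. These
determine the functions of the LUTs; our bounds do not include the computation
of truth tables.

A LUT with $j$ inputs has delay $\delta(j)$, where
$0\le\delta(1)\le\dots\le\delta(K)$. The \emph{label} $\ell(v)$ of an input is
its given arrival time. For a gate we set
\begin{equation}\label{eq:label}
  \ell(v)=\min_{Y\text{ a $K$-cut of }v}
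  \Bigl(\delta(|Y|)+\max_{y\in Y}\ell(y)\Bigr).
\end{equation}
By induction along the topological order, no LUT of $v$ in any mapping finishes
before time $\ell(v)$, and choosing a minimizer for every gate attains all
labels simultaneously. It therefore suffices to find these minimizers. Depth is
the case where $\delta\equiv1$ and all arrival times are~$0$.

\section{Farthest cuts and frontiers in sparse graphs}\label{sec:cuts}

A path from an input into a set $F$ has a first vertex in $F$. When $F$ is a
span, the vertices that can occur in this role form a minimum cut.

\begin{definition}
For $F\subseteq V$ let $\partial F$ consist of the vertices of $F$ that are
inputs or have an in-neighbor outside $F$. The \emph{farthest cut} of $S$ is
$\far(S)=\partial\spn(S)$.
\end{definition}

\begin{lemma}\label{lem:far}
Let $F=\spn(S)$. Then $\partial F$ is a basis of $F$ and $\cl(\partial F)=F$.
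Every $x\in\partial F$ has a path to $S$ that contains no other vertex of
$\partial F$.
\end{lemma}

We are interested only in ranks up to $k$. Let $G^+$ be $G$ with $k+1$ new
vertices $-1,\dots,-(k+1)$, each of which has an edge to every input of $G$.
The new vertices are the inputs of $G^+$, so all ranks in $G^+$ are at most
$k+1$, and the matroid can be handled with short vectors.

\begin{lemma}\label{lem:plus}
A set $S\subseteq V$ has rank $\min\{\kappa(S),k+1\}$ in $G^+$. If
$\kappa(S)\le k$, then $\spn(S)$ and $\far(S)$ are the same in $G$ and $G^+$.
\end{lemma}

\begin{lemma}\label{lem:vectors}
After randomized preprocessing in time $O(k(m+kn))$ we can compute a basis
$\basis(T)\subseteq T$ of a set $T$ in $G^+$ in time $O(k^2|T|)$, and test
whether $T\subseteq\spn(Z)$ in time $O(k^2(|T|+|Z|))$. If an otherwise
deterministic algorithm performs polynomially many of these operations, then
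with high probability all results are correct.
\end{lemma}

Until Theorem~\ref{thm:oracle} all notions refer to $G^+$. To move a set
towards the inputs, we follow its incoming paths backwards until they drop
below a threshold.

\begin{definition}
For an integer $\alpha\ge0$ the \emph{frontier} $\Fr_\alpha(S)$ is the set of
vertices $z<\alpha$ that have a path to $S$ on which all vertices other than $z$
are at least $\alpha$.
\end{definition}

Thus $\Fr_\alpha(\{v\})=\{v\}$ for $v<\alpha$, and the frontier of a union is the
union of the frontiers. A frontier can be large. Part~(b) of the next lemma
allows us to keep only a basis of it and still continue the backward movement.

\begin{lemma}\label{lem:frontier}
Let $0\le\alpha\le\beta$.
\begin{itemize}
\item[(a)] $S\subseteq\spn(\Fr_\alpha(S))$.
\item[(b)] If $\spn(S)=\spn(S')$, then
  $\spn(\Fr_\alpha(S))=\spn(\Fr_\alpha(S'))$.
\item[(c)] $\Fr_\alpha(\Fr_\beta(S))=\Fr_\alpha(S)$.
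\end{itemize}
\end{lemma}

Let $L=\lceil\log_2n\rceil$. For $0\le i\le L$ a \emph{block of level $i$} is an
interval $[a2^i,(a+1)2^i)\subseteq[0,2^L)$ with $a$ an integer. For $v\in V$ let
$\alpha_i(v)$ be the left end of the block of level $i$ that contains $v$. We
store a basis $N_i(v)$ of $\Fr_{\alpha_i(v)}(\{v\})$. Its at most $k+1$ elements
are the in-neighbors of $v$ in the sparse graph of level $i$. For a block
$B=[\alpha,\beta)$ of level $i$ and a set $T$ of vertices smaller than $\beta$ let
\[
  \jump_B(T)=(T\setminus B)\cup\bigcup_{u\in T\cap B}N_i(u).
\]
By the choice of the sets $N_i(u)$,
\begin{equation}\label{eq:jump}
  \jump_B(T)\subseteq\Fr_\alpha(T)\subseteq\spn(\jump_B(T)).
\end{equation}
Each level can be obtained from the previous one by at most one jump per vertex.

\begin{lemma}\label{lem:build}
The sets $N_i(v)$ can be computed in total time $O(k^2m+k^4n\log n)$.
\end{lemma}

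Algorithm~\ref{alg:far} finds the vertices of $\partial F$, for $F=\spn(S)$, in
decreasing order. It keeps the vertices found so far in $X$, and it keeps a set
$T$ that spans $F$ together with $X$. The order matters. The sets $N_i(u)$ are
computed without knowledge of the query, so a jump cannot be told to stop at
$X$. It never needs to, since all of $T$ precedes all of $X$.

\begin{algorithm}[ht]
\caption{\textsf{Far}$(S)$}\label{alg:far}
\SetKwProg{Proc}{procedure}{}{}
$Z\gets\basis(S)$\;
\lIf{$|Z|>k$}{\Return{$\bot$}}
$T\gets Z$, \ $X\gets\emptyset$\;
\textsf{Sweep}$([0,2^L))$\;
\Return{$X$}\;
\BlankLine
\Proc{\textnormal{\textsf{Sweep}}$(B)$}{
  $T'\gets\jump_B(T)$\;
  \uIf{$T'\subseteq\spn(Z)$}{$T\gets\basis(T')$\;}
  \uElseIf{$B$ has a single element $x$}{move $x$ from $T$ to $X$\;}
  \Else{
    \textsf{Sweep}(right half of $B$)\;
    \textsf{Sweep}(left half of $B$)\;
  }
}
\end{algorithm}

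\begin{lemma}\label{lem:block}
Let $B=[\alpha,\beta)$ be a block, let $T$ consist of vertices smaller than
$\beta$, and let $F=\spn(X\cup T)$, where $X=\partial F\cap[\beta,\infty)$. Then
$\jump_B(T)\subseteq F$ if and only if $B\cap\partial F=\emptyset$. In this case
$X\cup\jump_B(T)$ spans~$F$.
\end{lemma}

The recursion therefore enters only blocks that meet the cut.

\begin{theorem}\label{thm:oracle}
A DAG can be preprocessed in time $O(k^2m+k^4n\log n)$ so that
\textnormal{\textsf{Far}}$(S)$ takes time $O(k^2|S|+k^5\log n)$ and returns
$\far(S)$ if $\kappa(S)\le k$ and $\bot$ otherwise. With high probability this
holds for all of polynomially many queries, each of which may depend on the
earlier answers.
\end{theorem}

\section{Mapping in $O(K^6n\log n)$ time}\label{sec:comb}

If a vertex of a cut arrives too late, it has to be computed inside the LUT,
and so its in-neighbors must be separated as well. For a gate $v$ we therefore
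consider \emph{expansion sequences}
\[
  X_1=\far(\In(v)),\qquad X_{j+1}=\far(X_j\cup\In(x_j)),
\]
where each $x_j$ is a gate in $X_j$. The same step occurs in the enumeration of
important cuts, where one must also try leaving $x_j$ in the cut. Here the
labels will tell us which vertex to expand, and no branching is needed.

\begin{lemma}\label{lem:expand}
Let $X_1,\dots,X_j$ be an expansion sequence of $v$.
\begin{itemize}
\item[(a)] Every $X_i$ is a cut of $v$, and $1\le|X_1|<\dots<|X_j|$.
\item[(b)] Let $Y$ be a cut of $v$ such that none of $x_1,\dots,x_{j-1}$ is an
  ancestor of $Y$. Then $|X_j|\le|Y|$, and every input in $X_j$ is an ancestor
  of $Y$.
\end{itemize}
\end{lemma}

Labels do not decrease along edges. Hence a vertex whose label exceeds all labels
in an optimal cut is not an ancestor of that cut, and expanding it is safe.
Algorithm~\ref{alg:map} always expands a vertex of largest label.

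\begin{algorithm}[ht]
\caption{\textsf{Map}$(G)$}\label{alg:map}
preprocess $G$ as in Theorem~\ref{thm:oracle} with $k=K$\;
\ForEach{gate $v$ in topological order}{
  $X\gets\textsf{Far}(\In(v))$\;
  \While{$X\ne\bot$}{
    let $x$ be a vertex of $X$ with the largest label\;
    record the cut $X$ with the value $\ell(x)+\delta(|X|)$\;
    \leIf{$x$ is an input}{$X\gets\bot$}{$X\gets\textsf{Far}(X\cup\In(x))$}
  }
  assign to $v$ a recorded cut of least value, and let $\ell(v)$ be this value\;
}
\end{algorithm}

\begin{theorem}[Correctness]\label{thm:combcorr}
With high probability Algorithm~\ref{alg:map} finds a minimizer
of~\eqref{eq:label} for every gate, and hence a mapping of minimum delay.
\end{theorem}

\begin{theorem}[Runtime]\label{thm:combtime}
Algorithm~\ref{alg:map} takes time $O(K^6n\log n)$.
\end{theorem}

\section{Extension to sequential circuits}\label{sec:seq}

We use the model of~\cite{PL98}, in which every LUT has delay one. A
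\emph{sequential circuit} is a directed multigraph on $n$ vertices with at most
$K$ edges entering each vertex. An edge $e$ carries $w(e)\ge0$ flip-flops, and
every cycle carries at least one. An \emph{output} is a pair $(o,d)$, standing
for the signal of the vertex $o$ after $d$ flip-flops. We assume that there is
a gate and that every gate is reachable from an input and can reach an output.
Edges with the same tail may share flip-flops, so we count only
$R=\sum_u\max_{e\text{ leaving }u}w(e)$ of them.

A \emph{retiming} assigns an integer $r(v)$ to each vertex, with $r=0$ on the
inputs. It replaces $w(e)$ by $w(e)+r(v)-r(u)$ for each edge $e$ from $u$ to
$v$, and $d$ by $d-r(o)$ for each output. The new numbers must be nonnegative.

The \emph{unrolled circuit} $U$ is the infinite acyclic graph with vertices
$(v,t)$, $t\in\mathbb Z$, and an edge from $(u,t-w(e))$ to $(v,t)$ for each edge
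$e$ from $u$ to $v$ and each $t$. We call $t$ the \emph{frame} of $(v,t)$. In a
\emph{mapping} each LUT belongs to a gate $v$ and a $K$-cut $Y$ of $(v,0)$ in
$U$. It reads each $(u,-d)\in Y$ through $d$ flip-flops from the input $u$ or
from a LUT of the gate $u$. Outputs are connected in the same way. A gate may
have several LUTs or none. An integer $\phi\ge1$ is a \emph{feasible period} if
some mapping can be retimed so that every path without flip-flops contains at
most $\phi$ LUTs. We want the least feasible period.

Let $\mu(v)$ be the least number of flip-flops on a path from an input to $v$.
We first retime the given circuit by $r=-\mu$. This only renames $(v,t)$ as
$(v,t-\mu(v))$ and retimes every mapping, so the feasible periods do not change.
From now on every gate has a path from an input without flip-flops. The largest
number $W$ of flip-flops on an edge now satisfies $W\le R$, where $R$ refers to
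the original circuit. Indeed, $\mu(u)+w(e)\le R$ for an original edge $e$
leaving $u$, as a simple path to $u$ followed by $e$ leaves each vertex at most
once. Let $H$ be the subgraph of $U$ induced by the frames $-KW,\dots,0$.

\begin{lemma}\label{lem:window}
Let $v$ be a gate. Every $K$-cut of $(v,0)$ in $H$ is a $K$-cut in $U$. If $Y$
is a $K$-cut of $(v,0)$ in $U$, then $Y\cap H$ is a $K$-cut in $H$, and every path
to $(v,0)$ that avoids $Y$ lies in~$H$.
\end{lemma}

For a given $\phi$ we extend an integer labeling $\ell$ of the vertices to $U$ by
$\ell(v,t)=\ell(v)+\phi t$. The labeling is \emph{$\phi$-valid} if it is $0$ on
the inputs and, for every gate $v$, the vertex $(v,0)$ has a $K$-cut all of whose
labels are smaller than $\ell(v)$. The next characterization is due to Pan and
Liu~\cite{PL98}; we include a proof for our formulation.

\begin{lemma}\label{lem:period}
The period $\phi$ is feasible if and only if some $\phi$-valid labeling satisfies
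$\ell(o)\le\phi(d+1)$ for all outputs $(o,d)$. Such a labeling and its cuts yield
a mapping and a retiming in time $O(Kn)$.
\end{lemma}

\begin{lemma}\label{lem:least}
If a $\phi$-valid labeling exists, then there is a pointwise least one,
$\ell_\phi$. It satisfies $0\le\ell_\phi(v)<n$ for all $v$, and its extension does
not decrease along the edges of $U$. Moreover, $\ell_{\phi+1}$ exists and
$\ell_{\phi+1}\le\ell_\phi$.
\end{lemma}

Algorithm~\ref{alg:seq} approaches $\ell_\phi$ from below, in the manner
of~\cite{PL98} and of lifting algorithms for energy games~\cite{BCD11}. Every
gate $v$ holds a cut $X(v)$. When this cut no longer justifies the label of $v$,
we continue its expansion sequence, and we raise the label only if the sequence
cannot be continued within size $K$. The periods are tried in decreasing order,
so that labels are never lowered.

\begin{algorithm}[ht]
\caption{\textsf{MapAndRetime}}\label{alg:seq}
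preprocess $H$ as in Theorem~\ref{thm:oracle} with $k=K$, and set all labels to $0$\;
\For{$\phi=n,n-1,\dots,1$}{
  \lForEach{gate $v$}{$X(v)\gets\textsf{Far}(\In(v,0))$}
  \While{there are a gate $v$ and $x\in X(v)$ with $\ell(x)\ge\ell(v)$}{
    \leIf{$x$ is an input of $H$}{$X'\gets\bot$}{$X'\gets\textsf{Far}(X(v)\cup\In(x))$}
    \eIf{$X'\ne\bot$}{$X(v)\gets X'$\;}{
      $\ell(v)\gets\ell(v)+1$, \ $X(v)\gets\textsf{Far}(\In(v,0))$\;
      \lIf{$\ell(v)=n$}{\Return{the saved solution}}
    }
  }
  \lIf{$\ell(o)>\phi(d+1)$ for an output $(o,d)$}{\Return{the saved solution}}
  save $\phi$ with the mapping and retiming of Lemma~\ref{lem:period}\;
}
\Return{the saved solution}\;
\end{algorithm}

\begin{theorem}\label{thm:seq}
With high probability Algorithm~\ref{alg:seq} returns a mapping and a retiming of
minimum clock period. It can be implemented in time $O(K^6n(n+R)\log(n+R))$.
\end{theorem}

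\begin{thebibliography}{MCCB07}
\small
\bibitem[AGI+19]{AGI19} A.~Abboud, L.~Georgiadis, G.~F.~Italiano,
R.~Krauthgamer, N.~Parotsidis, O.~Trabelsi, P.~Uzna\'nski, and D.~Wolleb-Graf.
Faster algorithms for all-pairs bounded min-cuts. \emph{ICALP}, 2019.
arXiv:1807.05803.

\bibitem[BCD+11]{BCD11} L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, and
J.-F.~Raskin. Faster algorithms for mean-payoff games.
\emph{Formal Methods in System Design} 38, 2011.

\bibitem[CCP06]{CCP06} D.~Chen, J.~Cong, and P.~Pan. FPGA design automation: a
survey. \emph{Foundations and Trends in Electronic Design Automation} 1, 2006.

\bibitem[CD94]{CD94} J.~Cong and Y.~Ding. FlowMap: an optimal technology mapping
algorithm for delay optimization in lookup-table based FPGA designs.
\emph{IEEE Trans.\ CAD} 13, 1994.

\bibitem[CLL13]{CLL13} H.~Y.~Cheung, L.~C.~Lau, and K.~M.~Leung. Graph
connectivities, network coding, and expander graphs.
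\emph{SIAM J.\ Comput.} 42, 2013.

\bibitem[CW98]{CW98} J.~Cong and C.~Wu. An efficient algorithm for
performance-optimal FPGA technology mapping with retiming.
\emph{IEEE Trans.\ CAD} 17, 1998.

\bibitem[CWD99]{CWD99} J.~Cong, C.~Wu, and Y.~Ding. Cut ranking and pruning:
enabling a general and efficient FPGA mapping solution. \emph{FPGA}, 1999.

\bibitem[CX98]{CX98} J.~Cong and S.~Xu. Delay-optimal technology mapping for
FPGAs with heterogeneous LUTs. \emph{DAC}, 1998.

\bibitem[KW20]{KW20} S.~Kratsch and M.~Wahlstr\"om. Representative sets and
irrelevant vertices: new tools for kernelization. \emph{J.\ ACM} 67, 2020.

\bibitem[LS91]{LS91} C.~E.~Leiserson and J.~B.~Saxe. Retiming synchronous
circuitry. \emph{Algorithmica} 6, 1991.

\bibitem[Mar06]{Mar06} D.~Marx. Parameterized graph separation problems.
\emph{Theoret.\ Comput.\ Sci.} 351, 2006.

\bibitem[Mas72]{Mas72} J.~H.~Mason. On a class of matroids arising from paths in
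graphs. \emph{Proc.\ London Math.\ Soc.} 25, 1972.

\bibitem[MCCB07]{MCCB07} A.~Mishchenko, S.~Cho, S.~Chatterjee, and R.~Brayton.
Combinational and sequential mapping with priority cuts. \emph{ICCAD}, 2007.

\bibitem[Per68]{Per68} H.~Perfect. Applications of Menger's graph theorem.
\emph{J.\ Math.\ Anal.\ Appl.} 22, 1968.

\bibitem[PL98a]{PLin98} P.~Pan and C.-C.~Lin. A new retiming-based technology
mapping algorithm for LUT-based FPGAs. \emph{FPGA}, 1998.

\bibitem[PL98b]{PL98} P.~Pan and C.~L.~Liu. Optimal clock period FPGA technology
mapping for sequential circuits. \emph{ACM TODAES} 3, 1998. Announced at
\emph{DAC}, 1996.

\bibitem[Sch80]{Sch80} J.~T.~Schwartz. Fast probabilistic algorithms for
verification of polynomial identities. \emph{J.\ ACM} 27, 1980.

\bibitem[YW94]{YW94} H.~Yang and D.~F.~Wong. Edge-Map: optimal performance driven
technology mapping for iterative LUT based FPGA designs. \emph{ICCAD}, 1994.
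\end{thebibliography}

\appendix
\section{Missing proofs}\label{app:proofs}

Randomness enters only through Lemma~\ref{lem:vectors}. In all other proofs we
assume that the operations of that lemma give correct results. An execution
that exceeds the stated time bound is aborted and counted as an error.

\subsection{Farthest cuts and frontiers}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Let $Y$ be a smallest set that separates $F$, so $|Y|=\kappa(F)=\kappa(S)$. The
set $\cl(Y)$ contains $F$ and has rank at most $|Y|$. As $F$ is a span,
$\cl(Y)=F$. By (F1) no vertex of $F\setminus Y$ lies in $\partial F$, so
$\partial F\subseteq Y$. On the other hand $\partial F$ separates $F$, because the
first vertex of $F$ on a path from an input belongs to $\partial F$. Hence
$\partial F=Y$. By (F3) this subset of $F$ spans $F$, and having size
$\kappa(F)$ it is a basis.

For $x\in\partial F$ the set $\partial F\setminus\{x\}$ is too small to separate
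$S$. Some path from an input to $S$ therefore meets $\partial F$ exactly in $x$.
Its part from $x$ onwards is the required path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plus}]
Deleting the first vertices turns disjoint paths from the inputs of $G^+$ to $S$
into disjoint paths from the inputs of $G$ to $S$. Conversely, up to $k+1$
disjoint paths from the inputs of $G$ can be extended by distinct new vertices.
This gives the rank.

Let $\kappa(S)\le k$. Then $S$ and all sets $S\cup\{v\}$ with $v\in V$ have the same
rank in both graphs. Any new vertex increases the rank of $S$, since the paths
to $S$ can start at the other $k$ new vertices. Thus the two spans agree. An input
of $G$ in this span has, in $G^+$, in-neighbors outside the span, and the other
vertices of $V$ keep their in-neighbors. So the farthest cuts agree as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
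This is the vertex version of the construction in~\cite{CLL13}. Let $p$ be a
prime with $n^{c'}\le p\le 2n^{c'}$ for a large constant $c'$; it can be found by
sampling in polylogarithmic time with high probability. Give the $k+1$ new
vertices the unit vectors of $\mathbb F_p^{k+1}$. Choose an independent uniform
coefficient $c_{uv}\in\mathbb F_p$ for each edge of $G^+$, and compute in
topological order the vectors
\[
  g(v)=\sum_{u\in\In(v)}c_{uv}\,g(u),\qquad v\in V.
\]

If $X$ separates $v$, then by (F1) and induction $g(v)$ is a linear combination
of the vectors of $X$. The vectors of a dependent set are therefore always
linearly dependent. Now let $T$ be independent and fix $|T|$ disjoint paths
from new vertices to $T$. Consider the minor of the vectors of $T$ on the
coordinates of these new vertices. It is a polynomial of degree at most
$(k+1)n$ in the coefficients. It is nonzero, as it equals $\pm1$ when the
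coefficients are $1$ on the paths and $0$ elsewhere. By the Schwartz--Zippel
lemma~\cite{Sch80} it vanishes with probability at most $(k+1)n/p$.

To compute $\basis(T)$ we scan $T$ and keep each vertex whose vector is linearly
independent of those kept before. To test $T\subseteq\spn(Z)$ we compare each
vector of $T$ with $\basis(Z)$. If the kept vectors are held in echelon form,
each step takes time $O(k^2)$ by division-free elimination.

Finally, consider the execution in which every independence test is answered
correctly. It is determined by the input and tests polynomially many sets. By a
union bound, the vectors give the correct answer for all these sets with high
probability, and then the actual execution coincides with it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frontier}]
(a) The inputs of $G^+$ are smaller than $\alpha$. A path from an input to $S$
thus has a last vertex smaller than $\alpha$, and this vertex lies in
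$\Fr_\alpha(S)$. So the frontier separates $S$, and (F3) applies.

(b) Let $F=\spn(\Fr_\alpha(S))$. By (a) we have $S'\subseteq\spn(S)\subseteq F$. By
Lemma~\ref{lem:far} the vertices of $\partial F$ are ancestors of $\Fr_\alpha(S)$ and
hence smaller than $\alpha$. Every vertex of $F$ that is at least $\alpha$ therefore
has all its in-neighbors in $F$. Following paths backwards from $S'$ gives
$\Fr_\alpha(S')\subseteq F$. The opposite inclusion of spans is symmetric.

(c) Let a path witness $z\in\Fr_\alpha(S)$, and let $y$ be its last vertex smaller
than $\beta$. Then $y\in\Fr_\beta(S)$ and $z\in\Fr_\alpha(\{y\})$. Conversely, the
concatenation of witnesses for these two statements witnesses
$z\in\Fr_\alpha(S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:build}]
Since $\alpha_0(v)=v$, we can take $N_0(v)=\basis(\In(v))$. This costs
$O(k^2(m+kn))$ in total. Suppose that level $i$ is known, and let
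$\alpha=\alpha_{i+1}(v)$ and $\beta=\alpha_i(v)$. If $\alpha=\beta$, we put
$N_{i+1}(v)=N_i(v)$. Otherwise $A=[\alpha,\beta)$ is a block of level $i$, and we put
$N_{i+1}(v)=\basis(\jump_A(N_i(v)))$. By \eqref{eq:jump} and
Lemma~\ref{lem:frontier}(b,c), the three sets
\[
  \jump_A(N_i(v))\subseteq\Fr_\alpha(N_i(v))\subseteq
  \Fr_\alpha(\Fr_\beta(\{v\}))=\Fr_\alpha(\{v\})
\]
have the same span. Thus $N_{i+1}(v)$ is a basis of $\Fr_\alpha(\{v\})$. The first
set has at most $(k+1)^2$ elements, so each vertex costs $O(k^4)$ per level.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Write $T'=\jump_B(T)$. If $B\cap\partial F=\emptyset$, then every vertex of $B\cap F$
has all its in-neighbors in $F$. Following paths backwards from $T$ gives
$T'\subseteq\Fr_\alpha(T)\subseteq F$.

Conversely, let $T'\subseteq F$. By \eqref{eq:jump} and
Lemma~\ref{lem:frontier}(a) we have $T\subseteq\spn(T')$, so $X\cup T'$ spans $F$.
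Let $x\in\partial F\setminus X$. By Lemma~\ref{lem:far}, $x$ has a path to $X\cup T'$
that contains no other vertex of $\partial F$. This path cannot end in
$X\subseteq\partial F$, so it ends in $T'$, which implies $x<\alpha$. As $X$ is disjoint
from $B$ too, $B\cap\partial F=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The preprocessing is that of Lemmas~\ref{lem:vectors} and~\ref{lem:build}. By
Lemma~\ref{lem:plus} the answer $\bot$ is given exactly when $\kappa(S)>k$.
Otherwise let $F=\spn(S)\subseteq V$. Let $I(\beta)$ be the statement that
$X=\partial F\cap[\beta,\infty)$, that $T$ is an independent set of vertices smaller
than $\beta$, and that $X\cup T$ spans $F$. Initially $I(2^L)$ holds.

We show by induction on the level of $B=[\alpha,\beta)$ that \textsf{Sweep}$(B)$
turns $I(\beta)$ into $I(\alpha)$. If $T'\subseteq F$, this is Lemma~\ref{lem:block}. If
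$T'\not\subseteq F$ and $B=\{x\}$, then $x\in\partial F$ by the same lemma. Also $x\in T$,
since otherwise $T'=T\subseteq F$. Moving $x$ to $X$ thus establishes $I(\alpha)$. In
the remaining case we apply the induction hypothesis to the two halves. At the
end $I(0)$ gives $X=\partial F=\far(S)$.

By Lemma~\ref{lem:block} a call recurses only if its block meets $\partial F$. There
are at most $k$ such blocks per level, and hence at most $1+2kL$ calls. In each
call $|T|\le k$ and $|T'|\le k(k+1)$, so the call costs $O(k^4)$ apart from the
recursion. Computing $Z$ costs $O(k^2|S|)$.
\end{proof}

\subsection{The algorithm for combinational circuits}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
(a) By Lemma~\ref{lem:far}, $\far(S)$ separates $S$ and consists of ancestors of
$S$. By induction each $X_i$ consists of ancestors of $\In(v)$ and separates
$\In(v)$, and hence $v$. In particular it is not empty. Each $X_i$ is a basis of
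its span and equals $\partial\spn(X_i)$. The gate $x_i\in X_i$ therefore has an
in-neighbor outside $\spn(X_i)$, and
$|X_{i+1}|=\kappa(X_i\cup\In(x_i))>|X_i|$.

(b) Let $F=\spn(Y)$. By (F1) and (F3) we have $\In(v)\subseteq F$, and so
$X_1\subseteq F$. Suppose that $X_i\subseteq F$ for some $i<j$. All vertices of
$\partial F$ are ancestors of $Y$, so $x_i\in F\setminus\partial F$. Hence
$\In(x_i)\subseteq F$ and $X_{i+1}\subseteq F$. It follows that $X_j$ is an independent
subset of $F$, which gives $|X_j|\le|Y|$. An input in $X_j$ lies in $\partial F$ and is
thus an ancestor of~$Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combcorr}]
Let $Y$ be a minimizer of~\eqref{eq:label} for $v$. We first show that
$\ell(u)\le\ell(v)$ for $u\in\In(v)$. This is clear if $u\in Y$. Otherwise (F1) and
(F2) show that $u$ is a gate and that a subset of $Y$ is a cut of $u$. The claim
follows because $\delta$ is nondecreasing.

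Assume now that the labels of all vertices before $v$ were computed correctly.
The cuts recorded for $v$ form an expansion sequence of $K$-cuts. The sequence is
not empty, as $|\In(v)|\le K$. Let $h$ be the largest label in $Y$. No vertex with
a label above $h$ is an ancestor of $Y$. Suppose that $X_j$ is recorded and that
the chosen vertices $x_1,\dots,x_j$ all have labels above $h$. By
Lemma~\ref{lem:expand}(b), $x_j$ is not an input and $|X_{j+1}|\le|Y|\le K$, so
$X_{j+1}$ is recorded as well. Since the sizes increase, there is a first $j$ with
$\ell(x_j)\le h$. All labels in this $X_j$ are at most $h$, and $|X_j|\le|Y|$ by
Lemma~\ref{lem:expand}(b). Hence $X_j$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combtime}]
By Lemma~\ref{lem:expand}(a) each gate causes at most $K+1$ queries, each on at
most $2K$ vertices. The bound follows from Theorem~\ref{thm:oracle} and $m\le Kn$.
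\end{proof}

\subsection{The algorithm for sequential circuits}

Facts (F1) and (F2) hold in $U$ as well. Shifting all frames by the same amount
is an automorphism of $U$ that preserves differences of labels.

\subsubsection{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Every vertex of $U$ is reachable from a copy of an input within its own frame.
Hence the inputs of $H$ are exactly the copies of inputs in $H$. Frames do not
decrease along edges, so a path from a vertex of $H$ to $(v,0)$ stays in $H$.
Consequently, if $Y$ is a $K$-cut of $(v,0)$ in $U$, then $Y\cap H$ is one in $H$.

For the other two claims let $Y$ be a $K$-cut in $H$, and let $P$ be a path in $U$
that ends in $(v,0)$ and avoids $Y$. It suffices to show that $P$ lies in $H$.
The part $P'$ of $P$ in $H$ is a suffix of $P$. Every frame visited by $P'$ contains
a vertex of $Y$, for otherwise we could enter $P'$ from an input of that frame
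without meeting $Y$. So $P'$ visits at most $K$ frames, and it starts in a frame
at least $-(K-1)W$. A preceding vertex of $P$ would have frame at least $-KW$ and
would lie in $H$. Thus $P=P'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:period}]
Let $\ell$ be a labeling as in the statement. Give every gate one LUT, using the
cut that justifies its label. For a gate write $\ell(v)=\phi r(v)+\Delta(v)$ with
$1\le\Delta(v)\le\phi$, and let $r=\Delta=0$ on the inputs. If the LUT of $v$ reads
$u$ through $d$ flip-flops, then $\ell(u)-\phi d<\ell(v)$, that is,
\[
  \phi\bigl(d+r(v)-r(u)\bigr)>\Delta(u)-\Delta(v)\ge-\phi .
\]
The retimed number $d+r(v)-r(u)$ is therefore nonnegative, and if it is zero,
then $\Delta(u)<\Delta(v)$. For an output, $\ell(o)\le\phi(d+1)$ gives $r(o)\le d$. So $r$
is a retiming, and a path without flip-flops contains at most $\phi$ LUTs.

Conversely, take a mapping and a retiming $r$ that show $\phi$ to be feasible. For
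a LUT $a$ let $\Delta(a)\in[1,\phi]$ be the largest number of LUTs on a path that ends
in $a$ and has no flip-flops after retiming. Let $\Delta=0$ on the inputs and put
$\lambda=\phi r+\Delta$. If $a$ reads from $b$ through $d$ flip-flops before retiming,
then
\begin{equation}\label{eq:lambda}
  \lambda(b)-\phi d<\lambda(a).
\end{equation}
Indeed, either $d+r(a)-r(b)=0$ and $\Delta(b)<\Delta(a)$, or $d+r(a)-r(b)\ge1$ and
$\Delta(b)-\Delta(a)<\phi$.

If $a$ belongs to $v$ and $Y$, let its \emph{cone} be the set of vertices of $U$
with a path to $(v,0)$ that avoids $Y$. Cones are finite by
Lemma~\ref{lem:window}. Every gate has a copy in some cone, by induction on its
distance to an output: an in-neighbor of a vertex in a cone lies in that cone
or in its cut, and a gate that occurs in a cut has a LUT of its own. Set $\ell=0$
on the inputs, and for a gate $u$ set
\[
  \ell(u)=\min\{\lambda(a)-\phi t:\ (u,t)\text{ lies in the cone of the LUT }a\}.
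\]
In particular $\ell(u)\le\lambda(b)$ for every LUT $b$ of $u$. Let $a$ and $t$ attain the
minimum, and let $Y$ be the cut of $a$. By~\eqref{eq:lambda} all labels in $Y$ are
smaller than $\lambda(a)=\ell(u,t)$. The set $Y$ separates $(u,t)$ and does not contain
it, so by (F2) a subset of $Y$ is a $K$-cut of $(u,t)$. Shifting to frame $0$ shows
that $\ell$ is $\phi$-valid. Finally, an output $(o,d)$ that is read from $b$ has
$r(b)\le d$, and so $\ell(o)\le\lambda(b)\le\phi(d+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:least}]
Every cut of $(v,0)$ contains a proper ancestor of $(v,0)$ in frame $0$. By
induction along the edges without flip-flops, valid labelings are nonnegative.
The pointwise minimum of two valid labelings is valid: at each gate use the cut
of the labeling that is smaller there. Hence $\ell_\phi$ exists.

Suppose that no vertex of the circuit has label $j\ge1$ while some label is
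larger. Decrease all labels above $j$ by one. An inequality
$\ell_\phi(u,t)<\ell_\phi(v)$ for a vertex $(u,t)$ of the cut of $v$ could be lost only if
$v$ is decreased and $u$ is not. But then $t\le0$ gives
$\ell_\phi(u,t)\le j-1<\ell_\phi(v)-1$. So the new labeling is valid, which contradicts
minimality. The labels in use thus form an interval starting at $0$, and all are
smaller than $n$.

Next let $(u,t)$ be an in-neighbor of $(v,0)$ with $\ell_\phi(u,t)>\ell_\phi(v)$, and let
$Y$ be a cut that justifies $\ell_\phi(v)$. Then $(u,t)\notin Y$. By (F1) and (F2), $u$ is
a gate and a subset of $Y$ is a $K$-cut of $(u,t)$. Its labels are at most
$\ell_\phi(u,t)-2$, so we could decrease $\ell_\phi(u)$ by one, again a contradiction.

Cuts of $(v,0)$ lie in frames $t\le0$. A $\phi$-valid labeling is therefore
$(\phi+1)$-valid, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}, correctness]
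We claim that $\ell\le\ell_\phi$ throughout round $\phi$ whenever $\ell_\phi$ exists. At
the start of the round this follows from Lemma~\ref{lem:least} and, for $\phi<n$,
from the claim for the previous round. Suppose that the claim first fails when
$\ell(v)$ is raised from the value $\ell_\phi(v)$.

Since $X(v)$ was last reset to $\far(\In(v,0))$, neither $\phi$ nor $\ell(v)$ has
changed, and $X(v)$ has run through an expansion sequence $X_1,\dots,X_j$ in $H$.
Let $x_1,\dots,x_j$ be the vertices selected from these cuts by the while-loop.
When $x_i$ was selected we had
$\ell_\phi(x_i)\ge\ell(x_i)\ge\ell(v)=\ell_\phi(v)$. By Lemma~\ref{lem:window} there is a
$K$-cut $Y$ of $(v,0)$ in $H$ on which $\ell_\phi$ is smaller than $\ell_\phi(v)$. As
$\ell_\phi$ does not decrease along edges, no $x_i$ is an ancestor of $Y$. By
Lemma~\ref{lem:expand}(b), $x_j$ is not an input and its expansion has size at
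most $K$. So the algorithm does not raise $\ell(v)$, and the claim holds. This
argument uses the monotonicity of $\ell_\phi$ only; the intermediate labels need
not be monotone.

If a label reaches $n$, the claim and Lemma~\ref{lem:least} show that no
$\phi$-valid labeling exists. If the while-loop ends, then $\ell$ is $\phi$-valid by
Lemmas~\ref{lem:expand}(a) and~\ref{lem:window}, and so $\ell=\ell_\phi$. By
Lemma~\ref{lem:period}, round $\phi$ therefore saves a solution if and only if $\phi$
is feasible. The period $n$ is feasible, by using one LUT per gate, and every
period above a feasible one is feasible. Hence the last saved solution is
optimal.
\end{proof}

\subsubsection{Runtime}

\begin{proof}[Proof of Theorem~\ref{thm:seq}, running time]
The values $\mu(v)$ are found with Dijkstra's algorithm. The graph $H$ has at most
$n(KR+1)$ vertices, each with at most $K$ in-neighbors. It is built and
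preprocessed in time $O(K^5n(R+1)\log(n+R))$. A cut $X(v)$ is reset once per round
and once per increase of $\ell(v)$, so at most $2n$ times. Each reset accounts for
at most $K+1$ queries. The $O(Kn^2)$ queries take time $O(K^6n^2\log(n+R))$.

It remains to find the gates that satisfy the condition of the while-loop. We
keep a queue of gates, and a list $A[u,j]$ for each vertex $u$ and each
$0\le j<n$. Whenever $X(v)$ is assigned, we put $v$ into the queue. For each
$(u,t)\in X(v)$ we also append $v$ to $A[u,\ell(v)-\phi t]$, if this list exists.
Whenever $\ell(u)$ is raised to $j<n$, we move the entries of $A[u,j]$ into the
queue. A gate taken from the queue is checked in time $O(K)$, and it is processed
if it satisfies the condition.

Neither $\ell(v)$ nor $\phi$ changes without a new assignment to $X(v)$. In between,
the inequality $\ell(u)+\phi t\ge\ell(v)$ can become true only when $\ell(u)$ reaches
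$\ell(v)-\phi t$. So the queue contains every gate that satisfies the condition.
Each assignment creates at most $K+1$ entries, and each entry, even an outdated
one, is checked at most once. This costs $O(K^3n^2)$ in total. For each vertex
only the output with the smallest $d$ has to be tested, so testing the outputs
and saving the solution cost $O(Kn)$ per round.
\end{proof}

\section{An $O(k^5mn\log n)$-time algorithm for bounded minimum cuts}\label{app:pairs}

\begin{corollary}
Let $G$ be a simple DAG with $m\ge n$. In time $O(k^5mn\log n)$ we can, with high
probability, report for all pairs $s\ne t$ a minimum $s$-$t$ edge cut or the fact
that it has more than $k$ edges. For vertex cuts, and pairs without an edge
$(s,t)$, the time is $O(k^2mn+k^5n^2\log n)$.
\end{corollary}

\begin{proof}
Fix $s$ and delete the vertices that it cannot reach; for these the empty cut is
reported. For edge cuts, subdivide each edge by a new vertex and replace each
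original vertex by $k+1$ copies with the same neighbors. The copies of $s$ are the
inputs. For each $t$ we query the set of subdivision vertices of the edges
entering $t$. A minimum separating set of size at most $k$ contains no copy of an
original vertex, since a path through that copy could use another copy outside
the set. Thus the answer is a minimum $s$-$t$ edge cut, and it is $\bot$ exactly if
every such cut has more than $k$ edges. The graph has $O(km)$ vertices and edges,
and the query sets have total size at most $m$. By Theorem~\ref{thm:oracle} the
time for $s$ is $O(k^5m\log n)$.

For vertex cuts, replace only $s$ by $k+1$ copies and query $\In(t)$. By the same
argument the answer contains no copy of $s$, and it consists of proper ancestors
of $t$. The time for $s$ is $O(k^2m+k^5n\log n)$. Summing over $s$ gives both bounds.
\end{proof}

\section{Remark on computing only the depth}\label{app:depth}

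The sparse graphs of Section~\ref{sec:cuts} are needed to name the cuts. For unit
delays and arrival times $0$, the labels of a combinational circuit follow from
Lemma~\ref{lem:vectors} alone, in time $O(K^3(m+n))$.

Let $v$ be a gate and $h$ the largest label in $\In(v)$. If $h=0$, then $\ell(v)=1$.
Otherwise $\ell(v)\in\{h,h+1\}$. Let $Z$ be the set of vertices of label below $h$
that have an edge to $v$ or to a proper ancestor of $v$ of label $h$. Since labels
do not decrease along edges, a set of vertices with labels below $h$ separates
$v$ if and only if it separates $Z$. A smallest set that separates $Z$ consists of
ancestors of $Z$, whose labels are below $h$. Hence $\ell(v)=h$ if and only if
$\kappa(Z)\le K$. This is the test of~\cite{CD94}.

Put $Z(v)=Z$ if $\ell(v)=h$, and $Z(v)=\In(v)$ otherwise. Then $Z$ is the union of the
sets $Z(u)$ over the in-neighbors $u$ of label $h$, together with the in-neighbors
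of smaller label. Its rank does not change if each $Z(u)$ is replaced by a basis,
and these bases have at most $K$ elements. Storing only the bases, we handle $v$
in time $O(K^3|\In(v)|)$.

\end{document}
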